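\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\mre}{Re}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\NN{\mathbb N}
\def\HH{\mathcal H}
\def\veps{\varepsilon}

\title[Global embedding theorems and the large sieve]{Global embedding theorems and the large sieve for Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30B50. Secondary 11N35, 30H10, 47B33.}

\begin{document}
\begin{abstract}
We prove that the hybrid large sieve inequality holds in the Hardy space of Dirichlet series $\HH^p$ for every real $p\geq2$, with no logarithmic loss. The recent local embedding theorem is the case of one character and one bounded interval. We also show that the embedding problem on long intervals and Montgomery's $\ell^2$ mean value problem have the same admissible exponents, up to endpoints. As an application, we characterize the bounded composition operators of characteristic $0$ from $\HH^p$ to $\HH^r$ for $2\leq p<r$. Finally, we determine all sets of exponents that can occur for the embedding on a set of finite measure. For a suitable such set, the embedding holds exactly when $p$ is an even integer.
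\end{abstract}

\maketitle

\section{Introduction}
For $0<p<\infty$, the Hardy space $\HH^p$ of \cite{Bayart02} is obtained by completing the Dirichlet polynomials $f(s)=\sum a_nn^{-s}$ with respect to
\[\|f\|_p:=\lim_{T\to\infty}\left(\frac1{2T}\int_{-T}^T|f(it)|^p\,dt\right)^{1/p}.\]
Its elements are holomorphic in $\CC_{1/2}$, where $\CC_\theta=\{s:\mre(s)>\theta\}$. Much of the theory has revolved around the local embedding
\begin{equation}\label{eq:local}
\int_{-1}^1|f(1/2+it)|^p\,dt\leq C_p\|f\|_p^p.
\end{equation}
Olsen and Saksman \cite{OS12} related \eqref{eq:local} to Carleson measures of bounded support, and Bayart and Brevig \cite{BB} proved that it is equivalent to the boundedness of all Gordon--Hedenmalm composition operators of characteristic $0$. It was long known only for even integers $p$, and these were conjectured to be the only cases \cite[p.~274]{QQ}. By work of Harper \cite{Harper}, it fails for $p<2$. Chen, Fang, Guo, Hou, Shao and Zhou \cite{CFGHSZ} have now established it for all $p>2$, and Andersson and Brevig \cite{AB} have found a short proof.

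For $p=2$, the local embedding is the simplest instance of a much stronger inequality. Write $f(s,\chi)=\sum a_n\chi(n)n^{-s}$, and let $\mathcal X_Q$ be the set of primitive Dirichlet characters of conductor at most $Q$, the trivial one included. Gallagher's hybrid large sieve \cite[Thm.~3]{Gallagher} states that
\begin{equation}\label{eq:gallagher}
\sum_{\chi\in\mathcal X_Q}\int_{-T}^T|f(it,\chi)|^2\,dt\ll\sum_n(Q^2T+n)|a_n|^2,\qquad Q,T\geq1.
\end{equation}
Thus, once the first $Q^2T$ terms are removed, the $\HH^2$ norm controls $f$ on about $Q^2T$ unit intervals of the critical line together, at the price of one. Our main result is that this remains true throughout the range of \eqref{eq:local}.

\begin{thm}\label{thm:sieve}
Let $2\leq p<\infty$. There is a constant $C_p$ such that
\[\sum_{\chi\in\mathcal X_Q}\int_{-T}^T|f(1/2+it,\chi)|^p\,dt\leq C_p\|f\|_p^p\]
for all $Q,T\geq1$ and every Dirichlet polynomial $f(s)=\sum_{n\geq Q^2T}a_nn^{-s}$.
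\end{thm}

The case $Q=T=1$ is \eqref{eq:local}, so the range of $p$ is optimal. Summing \eqref{eq:local} over the intervals loses a factor $Q^2T$. Combining \eqref{eq:gallagher} with pointwise bounds loses a factor $(\log N)^{1-2/p}$, where $N$ is the length of $f$. Interpolation between even exponents is not available \cite{BM}.

Saksman and Seip \cite[Sec.~2]{SS16} asked whether the embedding problem is linked to Montgomery's conjectures on Dirichlet polynomials. On long intervals there is a precise link.

\begin{defn}
Let $2\leq p<\infty$ and $0<\theta\leq1$. We consider the following assertions, with constants uniform in $T\geq1$.
\begin{itemize}
\item[$\mathrm E(p,\theta)$:] If $f$ is supported on $n\geq T^\theta$, then $\int_{-T}^T|f(1/2+it)|^p\,dt\ll\|f\|_p^p$.
\item[$\mathrm M(p,\theta)$:] If $f$ is supported on $N\leq n<2N$ and $N\geq T^\theta$, then $\int_{-T}^T|f(it)|^p\,dt\ll_\veps N^{p/2+\veps}\|f\|_2^p$ for every $\veps>0$.
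\end{itemize}
\end{defn}

The original $\ell^2$ form of Montgomery's conjecture \cite[Ch.~9]{Montgomery71} amounts to $\mathrm M(p,2/p)$ for $2\leq p\leq4$. It was disproved by Bourgain \cite{Bourgain}, which leaves the problem of finding the correct $\theta$. The assertion $\mathrm M$ concerns one dyadic block and tolerates a loss of $N^\veps$, whereas $\mathrm E$ concerns series of any length and tolerates no loss. Nevertheless, they are essentially equivalent.

\begin{thm}\label{thm:link}
The assertion $\mathrm E(p,\theta)$ implies $\mathrm M(p,\theta)$. Conversely, $\mathrm M(r,\theta)$ implies $\mathrm E(p,\theta)$ for every $p>r$.
\end{thm}

Both theorems rest on a global embedding (Theorem~\ref{thm:global}). It says that $f(1/2+it)$ is controlled in $L^p$ of the \emph{whole} line, provided that at height $t$ we discard the integers whose prime factors are all bounded by a fixed power of $|t|$. This allows us to treat Carleson measures of unbounded support and composition operators with unbounded symbols, which are excluded from the Carleson measure criteria of \cite{BB}.

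If nothing is discarded, then the situation is entirely different. Applying an embedding to $f^k$ shows that it passes from $p$ to $kp$. On sets of finite measure, there is no other implication between exponents.

\begin{thm}\label{thm:sets}
Let $\mathcal E\subset[2,\infty)$. The following are equivalent.
\begin{itemize}
\item[(a)] There is an open set $\Omega\subset\RR$ of finite measure such that $\mathcal E$ is the set of $p\geq2$ for which
\begin{equation}\label{eq:omega}
\int_\Omega|f(1/2+it)|^p\,dt\ll\|f\|_p^p
\end{equation}
holds for all Dirichlet polynomials $f$.
\item[(b)] The set $\mathcal E$ is an $F_\sigma$ set and $k\mathcal E\subset\mathcal E$ for every positive integer $k$.
\end{itemize}
\end{thm}

In particular, the conjecture from \cite{QQ} becomes true when the interval is replaced by a suitable set of finite measure. It follows that the passage from $p=2$ to $p>2$ in \eqref{eq:local} and in Theorem~\ref{thm:sieve} is not an instance of a general principle for measures.

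\subsection*{Organization} Four sections follow this introduction.
\begin{itemize}
\item Section~\ref{sec:large} deals with the large primes and contains the global embedding. The starting point is the chain rule of \cite{AB}.
\item In Section~\ref{sec:small}, we handle the small primes by a different method and prove Theorems~\ref{thm:sieve} and~\ref{thm:link}.
\item Section~\ref{sec:comp} gives the applications to Carleson measures and composition operators.
\item Section~\ref{sec:sets} contains the proof of Theorem~\ref{thm:sets}.
\end{itemize}

\subsection*{Notation} The letter $\ell$ always denotes a prime, and $f$ a Dirichlet polynomial with coefficients $a_n$. Constants implied by $\ll$ and $\asymp$ may depend on $p$, $r$ and $\theta$. We write $\NN=\{1,2,\ldots\}$ and $\omega(t)=(1+t^2)^{-1}$.

\section{Large primes and a global embedding}\label{sec:large}
\subsection{Preliminaries} For $z=(z_\ell)$, let $z(n)$ be completely multiplicative with $z(\ell)=z_\ell$. The Bohr lift of $f$ is $F(z)=\sum a_nz(n)$. The norm $\|f\|_p$ equals the $L^p$ norm of $F$ with respect to the Haar measure $\nu$ of $\TT^\infty$ (see \cite{Bayart02}). We set $F_\alpha(z)=\sum a_nn^{-\alpha}z(n)$. Then $F_\alpha=P_\alpha F$, where $P_\alpha$ is the Poisson integral with radius $\ell^{-\alpha}$ in the variable $z_\ell$.

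An integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if they all exceed $y$. We let $E_yf$ be the sum of the terms of $f$ with $y$-smooth index. On $\TT^\infty$ the operator $E_y$ is a conditional expectation.

We need the Cole--Gamelin estimate in the form of \cite[Lem.~3]{AB}. If $p\geq2$ and $G,H$ are polynomials, then
\begin{equation}\label{eq:CG}
|G(w)|^{p-2}|H(w)|^2\leq\prod_\ell\frac1{1-|w_\ell|^2}\int_{\TT^\infty}|G|^{p-2}|H|^2\,d\nu,\qquad|w_\ell|<1.
\end{equation}
We often apply it in some of the variables only. The products that arise are estimated by Mertens' theorems, which give
\begin{align}
\prod_{u<\ell\leq v}(1-\ell^{2\eta-1})^{-1}&\ll\frac{\log2v}{\log2u}&&(1\leq u\leq v,\quad0\leq\eta\leq1/4,\quad v^\eta\leq e),\label{eq:mertens1}\\
\prod_{\ell>y}(1-\ell^{-1-2\alpha})^{-1}&\ll\frac1{\alpha\log y}&&(y\geq2,\quad0<\alpha\leq1/\log y).\label{eq:mertens2}
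\end{align}

Let $\iota=(\chi,j)$ run over all pairs of a primitive character $\chi$, of conductor $q$, and an integer $j$. We call a family $(y_\iota)$ \emph{admissible} if each $y_\iota$ is a power of $2$ and
\[y_\iota\geq\big(4q(1+|j|)\big)^6.\]

\begin{thm}\label{thm:global}
Let $2\leq p<\infty$. There is a constant $C_p$ such that
\[\sum_{\iota=(\chi,j)}\int_\RR\big|(f-E_{y_\iota}f)(1/2+it,\chi)\big|^p\,\omega(t-j)\,dt\leq C_p\|f\|_p^p\]
for every admissible family and every Dirichlet polynomial $f$.
\end{thm}

\subsection{Two lemmas} The first lemma contains the arithmetic. Let $\Lambda$ be the von Mangoldt function and $\mathcal K(y)$ the set of powers of primes $\ell>y$.

\begin{lem}\label{lem:bessel}
For every admissible family and every finite sequence $(c_k)$,
\[\sum_\iota\int_\RR\Big|\sum_{k\in\mathcal K(y_\iota)}\Lambda(k)c_k\chi(k)k^{-1/2-it}\Big|^2\omega(t-j)\,dt\ll\sum_k\Lambda(k)|c_k|^2.\]
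\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, the $k$ which are not prime contribute $\ll y_\iota^{-1}\sum\Lambda(k)|c_k|^2$ to the term $\iota$. Since $\sum y_\iota^{-1}\ll1$, we may assume that $c_k$ is supported on the primes.

Let $\phi_0(t)=t^{-2}\sin^2(t/4)$ and $\phi(t)=\phi_0(t)+\phi_0(t-2\pi)$. Then $\phi\asymp\omega$, and the Fourier transform of $\phi$ is supported in $[-1/2,1/2]$. Split the primes into blocks $x<\ell\leq2x$, with $x$ a power of $2$. Blocks which are not adjacent are orthogonal with respect to $\phi(t-j)\,dt$. Hence it suffices to treat a single block. It occurs only for those $\iota$ with $y_\iota\leq x$, and these satisfy $q,|j|\leq T:=x^{1/6}$.

By \cite[Thm.~4]{Gallagher}, if $a_n$ is supported on $Q$-rough integers, then \eqref{eq:gallagher} remains true with each character of conductor $q$ weighted by $\log(Q/q)$. Taking $Q=x^{1/3}$, we obtain
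\[\sum_{\chi\in\mathcal X_T}\int_{-T}^T\Big|\sum_{x<\ell\leq2x}(\log\ell)c_\ell\chi(\ell)\ell^{-1/2-it}\Big|^2dt\ll\frac1{\log x}\sum_{x<\ell\leq2x}(\log\ell)^2|c_\ell|^2.\]
The same holds on each translate of $[-T,T]$. Since $\sum_{|j|\leq T}\omega(t-j)\ll\omega(t/T)$, the lemma follows.
\end{proof}

Following \cite{AB}, set
\[\partial_kF(z)=\sum_ma_{km}z(m)\qquad\text{and}\qquad\Gamma(F)=\sum_k\Lambda(k)|\partial_kF|^2.\]
In \cite{AB}, the quantity $\Gamma(F_\alpha)$ is integrated against $|F_\alpha|^{p-2}$. We must treat all the functions $F-E_yF$ at once, so we need a version with an arbitrary weight.

\begin{lem}\label{lem:energy}
Let $p\geq2$, let $U\geq0$ be a continuous function of finitely many variables on $\TT^\infty$, and put $U_\alpha=P_\alpha U$. Then
\[p\int_0^\infty\int_{\TT^\infty}U_\alpha^{p-2}\,\Gamma(F_\alpha)\,d\nu\,d\alpha\leq\int_{\TT^\infty}(U^2+|F|^2)^{p/2}\,d\nu.\]
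\end{lem}
\begin{proof}
The operator $P_\tau$ multiplies $z(m)\overline{z(n)}$ by $(mn/\gcd(m,n)^2)^{-\tau}$, and $\log\gcd(m,n)$ is the sum of $\Lambda(k)$ over the common divisors $k$. Hence, as $\tau\to0^+$,
\[0\leq\Delta_{\alpha,\tau}:=P_\tau|F_\alpha|^2-|F_{\alpha+\tau}|^2=2\tau\,\Gamma(F_\alpha)+O_f(\tau^2)\]
on $\TT^\infty$. Put $V_\alpha=U_\alpha^2+|F_\alpha|^2$ and $J(\alpha)=\int V_\alpha^{p/2}\,d\nu$. We have $P_\tau V_\alpha\geq V_{\alpha+\tau}+\Delta_{\alpha,\tau}$. Jensen's inequality and the convexity of $x^{p/2}$ therefore give
\[J(\alpha)\geq\int(P_\tau V_\alpha)^{p/2}\,d\nu\geq J(\alpha+\tau)+\frac p2\int U_{\alpha+\tau}^{p-2}\Delta_{\alpha,\tau}\,d\nu.\]
In particular $J$ decreases, so $\int_0^\infty(J(\alpha)-J(\alpha+\tau))\,d\alpha\leq\tau J(0)$. We divide by $\tau$, let $\tau\to0^+$ and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
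Let $U=\max_y|F-E_yF|$. Doob's inequality gives $\|U\|_p\leq3\|f\|_p$, so by Lemma~\ref{lem:energy},
\begin{equation}\label{eq:B}
\int_0^\infty B(\alpha)\,d\alpha\ll\|f\|_p^p,\qquad\text{where}\quad B(\alpha)=\int U_\alpha^{p-2}\,\Gamma(F_\alpha)\,d\nu.
\end{equation}

Fix $\iota=(\chi,j)$ for the moment. Write $y=y_\iota$, $\delta=\delta_\iota=1/\log y\leq1/8$ and $G=F-E_yF$. For $z\in\TT^\infty$, define $g_z(s)=G(w)$, where
\[w_\ell=\ell^{-\delta}z_\ell\quad(\ell\leq y),\qquad w_\ell=\chi(\ell)\ell^{-s}\quad(\ell>y).\]
This is a Dirichlet polynomial without constant term. With $s=1/2+x+it$, set
\begin{align*}
h(x)=h_\iota(x)&=\log y\int_{\TT^\infty}\int_\RR|g_z(s)|^p\,\omega(t-j)\,dt\,d\nu(z),\\
D(x)=D_\iota(x)&=p^2\log y\int_{\TT^\infty}\int_\RR|g_z(s)|^{p-2}|g_z'(s)|^2\,\omega(t-j)\,dt\,d\nu(z).
\end{align*}
We apply \eqref{eq:CG} in the variables $\ell\leq y$ at the point $z_\ell=\chi(\ell)\ell^{\delta-1/2-it}$. By \eqref{eq:mertens1}, the term $\iota$ in the theorem is $\ll h(0)$.

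We claim that
\begin{equation}\label{eq:green}
h(0)\ll\int_0^\delta\alpha D(2\alpha)\,d\alpha+\int_{\delta/2}^\delta\int_2^\infty\lambda^2\alpha D(\lambda\alpha)\,d\lambda\,d\alpha.
\end{equation}
The Cauchy--Schwarz inequality gives $|h'|\leq\sqrt{hD}$, so the variation of $\sqrt h$ over an interval is at most $\frac12\int\sqrt D$. Since $h(\infty)=0$, it follows that
\[h(2\alpha)\leq\alpha^2\int_2^\infty\lambda^2D(\lambda\alpha)\,d\lambda.\]
Hence $h_*=\min_{[\delta,2\delta]}h$ is bounded by a constant times the last term of \eqref{eq:green}. In the same way, with $I=\int_0^{2\delta}xD(x)\,dx$,
\[h(x)\leq2h_*+I\log(4\delta/x),\qquad0<x\leq2\delta.\]
The Laplacian of $|g_z|^p$ is $p^2|g_z|^{p-2}|g_z'|^2$, and $|\omega''|\leq6\omega$. Integrating by parts in $t$, we get $h''\leq D+6h$. Therefore
\[h(0)=2h(\delta)-h(2\delta)+\int_0^{2\delta}\min(x,2\delta-x)h''(x)\,dx\ll h_*+I,\]
which proves \eqref{eq:green}.

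Next we estimate $D(\lambda\alpha)$ for $0<\alpha\leq\delta$ and $\lambda\geq2$. The chain rule of \cite{AB}, used in the large primes only, reads $g_z'(s)=-H(w)$, where
\[H=\sum_{k\in\mathcal K(y)}\Lambda(k)\chi(k)k^{-s}\,\partial_kF.\]
We fix $s=1/2+\lambda\alpha+it$ and regard $H$ as a polynomial in $w$. The function $|G|^{p-2}|H|^2$ is subharmonic in each variable, so its mean over $z$ can only increase if we replace the radii $\ell^{-\delta}$ by $\ell^{-\alpha}$ for $\ell\leq y$. For $\ell>y$ we have $|\ell^\alpha w_\ell|\leq\ell^{-1/2-\alpha}$. Applying \eqref{eq:CG} to $G_\alpha$ and $H_\alpha$ in these variables and using \eqref{eq:mertens2}, we find that
\[\int|g_z(s)|^{p-2}|g_z'(s)|^2\,d\nu(z)\ll\frac1{\alpha\log y}\int|G_\alpha|^{p-2}|H_\alpha|^2\,d\nu.\]
Now $|G_\alpha|\leq U_\alpha$ and $(\partial_kF)_\alpha=k^\alpha\partial_k(F_\alpha)$. With $c_k(z)=k^{-(\lambda-1)\alpha}\partial_k(F_\alpha)(z)$, we have shown that
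\[\alpha D_\iota(\lambda\alpha)\ll\int_{\TT^\infty}U_\alpha^{p-2}\int_\RR\Big|\sum_{k\in\mathcal K(y_\iota)}\Lambda(k)c_k\chi(k)k^{-1/2-it}\Big|^2\omega(t-j)\,dt\,d\nu.\]
The factors $\log y$ have cancelled, and neither $U_\alpha$ nor $c_k$ depends on $\iota$. We may therefore sum over $\iota$ by Lemma~\ref{lem:bessel}, which gives
\[\sum_{\delta_\iota\geq\alpha}\alpha D_\iota(2\alpha)\ll B(\alpha)\qquad\text{and}\qquad\sum_{\alpha\leq\delta_\iota\leq2\alpha}\alpha D_\iota(\lambda\alpha)\ll e^{-\lambda}B(\alpha).\]
For the second sum we used that only $k>e^{1/(2\alpha)}$ occur. Inserting these bounds in \eqref{eq:green}, we get $\sum_\iota h_\iota(0)\ll\int_0^\infty B(\alpha)\,d\alpha$, and \eqref{eq:B} completes the proof.
\end{proof}

\section{Small primes and the large sieve}\label{sec:small}
We prove Theorem~\ref{thm:sieve} and the converse part of Theorem~\ref{thm:link} together. Since \eqref{eq:gallagher} covers $p=2$, we assume that $p>r\geq2$ and that we are in one of two cases.
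\begin{itemize}
\item[(I)] $Q\geq1$ is arbitrary, $\theta=1$ and $r=2$.
\item[(II)] $Q=1$, and $\mathrm M(r,\theta)$ holds.
\end{itemize}
Put $R=Q^2T$ and $X=R^\theta$. Let $\rho$ be the product of counting measure on $\mathcal X_Q$ and Lebesgue measure on $[-T,T]$.

Theorem~\ref{thm:global} leaves the integers composed of primes up to a power of $R$. The small primes satisfy no estimate like Lemma~\ref{lem:bessel}, so we shall group them into products that are long enough to be sieved.

\subsection{A sifted Hal\'asz--Montgomery inequality} The next lemma follows the familiar device of inserting a sieve majorant in the Hal\'asz--Montgomery method (compare \cite[Lem.~11]{MR} for primes). We require a version in which the length of the sum is unrestricted.

\begin{lem}\label{lem:halasz}
There is $c=c(\theta)\in(0,1)$ with the following property. If $\rho(A)\leq R^c$ and $1\leq w\leq R^c$, then
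\[\int_A\Big|\sum_mb_m\chi(m)m^{-1/2-it}\Big|^2d\rho\ll\frac1{\log2w}\sum_m|b_m|^2\]
for every finite sequence $(b_m)$ supported on $w$-rough integers $m\geq X^{3/4}$.
\end{lem}
\begin{proof}
Fix a smooth $\psi\geq0$ supported in $[1/2,4]$, with $\psi\geq1$ on $[1,2]$. There is $\beta=\beta(\theta)\in(0,1/2)$ such that, for $\chi,\chi'\in\mathcal X_Q$, $|t|\leq2T$ and $N\geq X^{2/3}$,
\begin{equation}\label{eq:typeI}
\sum_n\psi\Big(\frac nN\Big)\frac{\chi\overline{\chi'}(n)}{n^{1+it}}=\mathbf 1_{\chi=\chi'}\prod_{\ell\mid q}\Big(1-\frac1\ell\Big)\int_0^\infty\psi\Big(\frac uN\Big)\frac{du}{u^{1+it}}+O(N^{-\beta}),
\end{equation}
where $q$ is the conductor of $\chi$. This follows by Mellin inversion and a shift of contour. In case (I), the convexity bound $L(1/2+i\tau,\chi\overline{\chi'})\ll(Q^2(1+|\tau|))^{1/4+\veps}$ gives $\beta=1/10$. In case (II) we use that $\zeta(1-2\beta+i\tau)\ll(1+|\tau|)^{2\beta\theta/3}$ for a suitable small $\beta$, by the method of Weyl and van der Corput \cite[Ch.~V]{Titchmarsh}.

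Let $\lambda_d$, for $d\leq w$, be Selberg's weights. Thus $\lambda_1=1$, $|\lambda_d|\leq1$, and the periodic function $\xi(m)=(\sum_{d\mid m}\lambda_d)^2$ has mean value $\ll1/\log2w$ (see \cite[Ch.~6]{IK}). Note that $\xi(m)=1$ if $m$ is $w$-rough. Take $c=\beta\theta/24$, so that $w^2\leq X^{1/12}$. For $N\geq X^{3/4}$, we expand the square and apply \eqref{eq:typeI} to each of the at most $w^2$ terms. This gives
\[\sum_m\xi(m)\psi\Big(\frac mN\Big)\frac{\chi\overline{\chi'}(m)}{m^{1+it}}=\mathbf 1_{\chi=\chi'}\,\gamma_\chi\int_0^\infty\psi\Big(\frac uN\Big)\frac{du}{u^{1+it}}+O(w^2N^{-\beta}).\]
Here $\gamma_\chi$ is the mean value of $\xi(m)|\chi(m)|^2$, so $0\leq\gamma_\chi\ll1/\log2w$.

Let $\Psi(u)$ be the sum of $\psi(u/N)$ over $N=2^iX^{3/4}$, $0\leq i\leq i_0$, with $i_0$ so large that $\Psi\geq1$ on the support of $(b_m)$. Then $\Psi\ll1$. For $h\in L^2(\rho)$ supported on $A$, we obtain
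\begin{multline*}
\sum_m\frac{\xi(m)\Psi(m)}m\Big|\int h(\chi,t)\chi(m)m^{-it}\,d\rho\Big|^2\\
=\sum_\chi\gamma_\chi\int_0^\infty\Psi(u)\Big|\int_{-T}^Th(\chi,t)u^{-it}\,dt\Big|^2\frac{du}u+O\big(w^2X^{-3\beta/4}\rho(A)\|h\|_{L^2(\rho)}^2\big).
\end{multline*}
By Plancherel's theorem and the choice of $c$, both terms are $\ll\|h\|_{L^2(\rho)}^2/\log2w$. The lemma follows by duality.
\end{proof}

\subsection{Splitting the smooth numbers} Let $s_w(n)$ denote the largest $w$-smooth divisor of $n$. We will sort the integers by the value of $w$ at which $s_w(n)$ crosses a threshold. This is a classical idea of Erd\H{o}s for sums of multiplicative functions (see \cite{Shiu}). It can be used in $\HH^p$ for the following reason.

\begin{lem}\label{lem:mult}
Let $w,Y\geq1$, $\eta\geq0$ and $1<p<\infty$.
\begin{itemize}
\item[(i)] The projection onto the terms with $s_w(n)\leq Y$ is bounded on $\HH^p$, uniformly in $w$ and $Y$.
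\item[(ii)] If $f$ is supported on $s_w(n)\geq Y$, then $\big\|\sum a_ns_w(n)^{-\eta}n^{-s}\big\|_p\leq Y^{-\eta}\|f\|_p$.
\end{itemize}
\end{lem}
\begin{proof}
The rotations $z_\ell\mapsto\ell^{i\tau}z_\ell$ of the variables $\ell\leq w$ form a measure preserving flow, which multiplies $z(n)$ by $s_w(n)^{i\tau}$. Part (i) is the theorem of M.~Riesz transferred to this flow (see \cite{CW,Helson59}). For (ii), we average the flow against the measure whose Fourier transform is $u\mapsto e^{-\eta|u-\log Y|}$. It is a modulated Poisson measure and has total variation $1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sieve} and~\ref{thm:link}]
If $f$ has length $2N$, the divisor bound gives $\|f\|_{2k}\ll_{k,\veps}N^\veps\|f\|_2$ for every $k\in\NN$. Applying $\mathrm E(p,\theta)$ to $f(s-1/2)$, we therefore obtain $\mathrm M(p,\theta)$.

Now suppose that we are in case (I) or (II), that $f$ is supported on $n\geq X$, and that $\|f\|_p\leq1$. In integrals with respect to $\rho$ we abbreviate $f(1/2+it,\chi)$ to $f$. We must show that $\int|f|^p\,d\rho\ll1$.

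Let $y$ be the least power of $2$ with $y\geq(8R)^6$. We apply Theorem~\ref{thm:global} with $y_\iota=y$ whenever $q\leq Q$ and $|j|\leq T$, and get $\int|f-E_yf|^p\,d\rho\ll1$. We may thus assume that $f=E_yf$. By the Cauchy--Schwarz inequality, every subsum of $f$ is then $\ll(\log y)^{1/2}$ on the critical line. In particular, we may assume that $R$ is large.

We first discard the small values. For every $\veps>0$,
\[\int|f|^r\,d\rho\ll_\veps R^\veps.\]
Indeed, the terms with $n\geq R$ are handled by \eqref{eq:gallagher} and the pointwise bound just mentioned. In case (II), the remaining terms form $O(\log R)$ dyadic blocks, to which $\mathrm M(r,\theta)$ applies. Let $A$ be the set where $|f|>R^{-c/(2r)}$. Then $\rho(A)\leq R^c$, and since $p>r$, the integral of $|f|^p$ outside $A$ is $\ll1$.

It remains to integrate over $A$. Let $I\geq1$ be the least integer with $R^{c2^{-I}}<e^4$. Set $w_i=R^{c2^{-i}}$ for $0\leq i<I$, and $w_I=1$. Then
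\begin{equation}\label{eq:ratio}
\log y\ll2^i\log2w_i,\qquad0\leq i\leq I.
\end{equation}
Write $s_i=s_{w_i}$ and $Y=X^{1/4}$. We decompose $f=g_0+\cdots+g_I$, where $g_i$ consists of the terms with
\[s_i(n)\leq Y<s_{i-1}(n),\]
the second condition being omitted for $i=0$. By Lemma~\ref{lem:mult}(i), we have $\|g_i\|_p\ll1$.

Fix $i\geq1$ and let $\eta=1/\log w_{i-1}\leq1/4$. Each index of $g_i$ factors as $n=km$, where $k=s_i(n)$ and where $m\geq X^{3/4}$ is $w_i$-rough and $y$-smooth. Summing only over the indices of $g_i$, define
\[b_m(z)=\sum_ka_{km}k^{-\eta}z(k)\qquad\text{and}\qquad S_z(\chi,t)=\sum_mb_m(z)\chi(m)m^{-1/2-it}.\]
These are polynomials in the variables $z_\ell$ with $\ell\leq w_i$. The value of $S_z$ at $z_\ell=\chi(\ell)\ell^{\eta-1/2-it}$ is $g_i(1/2+it,\chi)$. By \eqref{eq:CG} and \eqref{eq:mertens1},
\begin{equation}\label{eq:gi}
\int_A|g_i|^p\,d\rho\ll\log2w_i\int_{\TT^\infty}\int_A|S_z|^p\,d\rho\,d\nu(z).
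\end{equation}
For fixed $z$ we have the two estimates
\[\int_A|S_z|^2\,d\rho\ll\frac1{\log2w_i}\sum_m|b_m(z)|^2\qquad\text{and}\qquad|S_z|^2\ll2^i\sum_m\frac{|b_m(z)|^2}{s_{i-1}(m)^{2\eta}}.\]
The first is Lemma~\ref{lem:halasz}. The second is the Cauchy--Schwarz inequality, since \eqref{eq:mertens1} and \eqref{eq:ratio} give
\[\sum_m\frac{s_{i-1}(m)^{2\eta}}m\leq\prod_{w_i<\ell\leq w_{i-1}}(1-\ell^{2\eta-1})^{-1}\prod_{w_{i-1}<\ell\leq y}(1-\ell^{-1})^{-1}\ll2^i.\]
We insert both in \eqref{eq:gi}, and the factors $\log2w_i$ cancel. The two sums involving $|b_m(z)|^2$ are squared $L^2$ norms in the variables $\ell>w_i$, and we bound them by the squared $L^p$ norms. H\"older's inequality in $z$ then yields
\[\int_A|g_i|^p\,d\rho\ll2^{i(p-2)/2}\,\|M_{i-1}g_i\|_p^{p-2}\,\|M_ig_i\|_p^2,\]
where $M_j$ multiplies the $n$th coefficient by $s_j(n)^{-\eta}$. By Lemma~\ref{lem:mult}(ii), we have $\|M_ig_i\|_p\ll1$ and
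\[\|M_{i-1}g_i\|_p\ll Y^{-\eta}=\exp(-\theta2^{i-3}/c).\]
For $i=0$, the same argument with $\eta=0$ gives $\int_A|g_0|^p\,d\rho\ll1$. Since $p>2$, the norms of the $g_i$ in $L^p(A,\rho)$ have a bounded sum, as required.
\end{proof}

Theorem~\ref{thm:link} turns large value estimates into embedding theorems. Here is an example.

\begin{cor}\label{cor:range}
Let $2<p<4$. Then $\mathrm E(p,\theta)$ is true if $\theta>4/(p+2)$ and false if $\theta<(6-p)/4$.
\end{cor}
\begin{proof}
Let $f$ be supported on $[N,2N)$, with $\|f\|_2=1$. By the mean value theorem and Huxley's large values theorem \cite[Ch.~9]{IK}, the set of $|t|\leq T$ with $|f(it)|\geq V$ has measure
\[\ll_\veps(NT)^\veps\big(NV^{-2}+T\min(V^{-2},NV^{-6})\big).\]
Since $|f(it)|\ll\sqrt N$, the $r$th moment is $\ll(NT)^{2\veps}(N^{r/2}+TN^{(r-2)/4})$ for $2\leq r\leq4$. This is $\mathrm M(r,4/(r+2))$, and we take $r<p$ close to $p$.

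For the second statement we use the example of \cite{Bourgain}. We may assume that $1/2<\theta<1$. Let $N=\lceil T^\theta\rceil$, $H=\lfloor N/(10\sqrt T)\rfloor$ and $f(s)=\sum_{0\leq h<H}(N+h)^{-s}$. Then $|f(it)|\gg H$ if $|t|\leq T$ and $t$ is within $N/(10H)$ of $2\pi N\mathbb Z$. Hence $\mathrm M(p,\theta)$ forces $TH^{p-1}\ll N^{p/2+\veps}H^{p/2}$, that is, $\theta\geq(6-p)/4$.
\end{proof}

\begin{rem}
The two bounds in Corollary~\ref{cor:range} agree to first order at $p=2$. We do not determine the exact threshold.
\end{rem}

\section{Carleson measures and composition operators}\label{sec:comp}
Let $S(\tau,\veps)=[1/2,1/2+\veps]\times[\tau-\veps/2,\tau+\veps/2]$ be a Carleson square. Given \eqref{eq:local}, the next result is due to \cite{OS12} for $r=p$ and to \cite[Sec.~5]{BB} for $r>p$ when $\mu$ has bounded support. Theorem~\ref{thm:sets} shows that for $r=p$ the hypothesis at infinity cannot be weakened to finiteness of $\mu$.

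\begin{thm}\label{thm:carleson}
Let $2\leq p\leq r<\infty$, and let $\mu$ be a positive Borel measure on $\overline{\CC_{1/2}}$ with
\[\int\big(\log(2+|t|)\big)^{r/p}\,d\mu(\sigma+it)<\infty.\]
Then $\|f\|_{L^r(\mu)}\ll\|f\|_p$ holds for all Dirichlet polynomials if and only if $\mu(S(\tau,\veps))\ll\veps^{r/p}$ holds for all Carleson squares.
\end{thm}
\begin{proof}
Necessity follows as in \cite{BB}, by testing on $\zeta(s+1/2+\veps-i\tau)^{2/p}$. For small $\veps$, this function has norm $\asymp\veps^{-1/p}$ and modulus $\gg\veps^{-2/p}$ on $S(\tau,\veps)$.

For sufficiency, note that $|f|\ll\|f\|_p$ on $\CC_1$. Let $B_j=[1/2,1]\times[j-1/2,j+1/2]$, and let $y_j$ be the least admissible value for the trivial character. The theorem of Carleson and Duren \cite[Thm.~9.4]{Duren} says that the condition on squares gives an embedding of the classical space $H^p(\CC_{1/2})$ in $L^r(\mu)$. We apply it to $(f-E_{y_j}f)(s)/(s+1/2-ij)^{2/p}$ and get
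\[\int_{B_j}|f-E_{y_j}f|^r\,d\mu\ll\Big(\int_\RR|(f-E_{y_j}f)(1/2+it)|^p\,\omega(t-j)\,dt\Big)^{r/p}.\]
As $r\geq p$, the sum over $j$ is $\ll\|f\|_p^r$ by Theorem~\ref{thm:global}. Finally, \eqref{eq:CG} gives $|E_{y_j}f|^p\ll\log(2+|j|)\|f\|_p^p$ on $B_j$, and we use the hypothesis on $\mu$.
\end{proof}

A symbol of characteristic $0$ in the sense of Gordon and Hedenmalm \cite{GH} is a Dirichlet series $\varphi(s)=\sum c_nn^{-s}$ which converges uniformly in $\CC_\veps$ for each $\veps>0$ and maps $\CC_0$ into $\CC_{1/2}$. Its Bohr lift has boundary values $\Phi=\lim_{\alpha\to0^+}\Phi_\alpha$ almost everywhere on $\TT^\infty$. If $\mu_\varphi=\nu\circ\Phi^{-1}$, then $\|f\circ\varphi\|_r=\|f\|_{L^r(\mu_\varphi)}$ for all Dirichlet polynomials $f$.

\begin{cor}
Let $2\leq p<r<\infty$, and let $\varphi$ be any symbol of characteristic $0$. The operator $\mathcal C_\varphi f=f\circ\varphi$ is bounded from $\HH^p$ to $\HH^r$ if and only if $\mu_\varphi(S(\tau,\veps))\ll\veps^{r/p}$ for all Carleson squares.
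\end{cor}
\begin{proof}
We have $|\Phi_\alpha|^{1/2}\leq\sqrt2\mre\sqrt{\Phi_\alpha}$, and the mean of the right-hand side is $\sqrt2\mre\sqrt{c_1}$. By Fatou's lemma $\int|s|^{1/2}\,d\mu_\varphi(s)<\infty$, so Theorem~\ref{thm:carleson} applies.
\end{proof}

\section{Embeddings on sets of finite measure}\label{sec:sets}
We first separate two exponents by a constant factor, then amplify this factor by taking products, and finally move the result to the critical line. Amplification by products is a standard technique on $\TT^\infty$ (see for instance \cite{OCS}). Operators which depend irregularly on $p$ have recently been constructed by Andersson \cite{Andersson} and by Li and Wang \cite{LW}, the latter obtaining Volterra operators that are bounded only for even $p$.

Throughout the section, $K\subset[2,\infty)$ is compact and non-empty, and $\NN K=\{kp:k\in\NN,\ p\in K\}$.

\subsection{A measure in the plane} Let $\gamma$ be the Gaussian measure on $\CC$ with density $\pi^{-1}e^{-|u|^2}$.

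\begin{lem}\label{lem:fock}
If $r\geq2$ and $r\notin\NN K$, then there is a compactly supported positive measure $\mu$ on $\CC$ such that $\int|u|^r\,d\mu>\int|u|^r\,d\gamma$, while
\[\int|g|^p\,d\mu\leq\int|g|^p\,d\gamma\]
for all entire functions $g$ and all $p\in K$.
\end{lem}
\begin{proof}
Let $\mathcal Z$ be the set of pairs $(g,p)$ with $p\in K$, $g$ entire and $\int|g|^p\,d\gamma\leq1$. Such functions satisfy $|g(u)|^p\leq e^{|u|^2}$ by subharmonicity, so $\mathcal Z$ is compact under locally uniform convergence. Put $M=\int|u|^r\,d\gamma$. For a positive measure $\kappa$ on $\mathcal Z$, let $\phi_\kappa(u)=\int|g(u)|^p\,d\kappa(g,p)$, which is continuous in $u$.

Suppose that for each $a\in\NN$ there is $\kappa$ of mass at most $M+1/a$ with $\phi_\kappa(u)>|u|^r$ for $|u|\leq a$. A weak-$*$ limit point $\kappa$ satisfies $\phi_\kappa\geq|u|^r$ on $\CC$ and $\int\phi_\kappa\,d\gamma\leq M$. Hence $\phi_\kappa(u)=|u|^r$. By Hardy's convexity theorem, the functions
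\[x\longmapsto e^{-rx}\int_0^{2\pi}|g(e^{x+i\vartheta})|^p\,d\vartheta\]
are convex on $\RR$. Their integral with respect to $\kappa$ is a positive constant. Almost all of them are therefore affine, and hence constant, being non-negative. Choose one with $g\not\equiv0$ and let $x\to-\infty$. We find that $r=kp$, where $k$ is the order of the zero of $g$ at the origin. This is a contradiction.

Thus, for some $a$, the convex set of $\phi_\kappa$ with $\kappa(\mathcal Z)\leq M+1/a$ is disjoint from the open convex set of continuous functions exceeding $|u|^r$ on $|u|\leq a$. The Hahn--Banach theorem provides a non-zero measure $\mu$ on this disc, necessarily positive, with
\[(M+1/a)\sup_{\mathcal Z}\int|g|^p\,d\mu\leq\int|u|^r\,d\mu.\]
We normalize $\mu$ so that the supremum is $1$.
\end{proof}

\subsection{Weights on the polytorus} By a \emph{weight} we mean a continuous function $W\geq0$ on $\TT^\infty$ depending on finitely many variables. For a polynomial $F\neq0$, set
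\[N_p(W,F)=\|F\|_p^{-p}\int_{\TT^\infty}W|F_{1/2}|^p\,d\nu\qquad\text{and}\qquad N_p(W)=\sup_FN_p(W,F).\]
By Fubini's theorem and the contractivity of $P_{1/2}$, it suffices to take the supremum over polynomials in the variables of $W$. Fubini's theorem also gives $N_p(WW')\leq N_p(W)N_p(W')$ for weights in disjoint sets of variables.

\begin{lem}\label{lem:weights}
Let $L\subset[2,\infty)\setminus\NN K$ be compact and let $A\geq1$. There are a weight $W$ and finitely many polynomials $F$ such that $N_p(W)\leq1/A$ for all $p\in K$, and $\max_FN_r(W,F)\geq A$ for all $r\in L$.
\end{lem}
\begin{proof}
Fix $r_0\in L$. Let $\mu$ be the corresponding measure from Lemma~\ref{lem:fock}, supported in $|u|\leq a$. Choose disjoint finite sets of primes $S_1,S_2,\ldots$ such that $\sigma_k^2:=\sum_{\ell\in S_k}1/\ell$ lies in $[4a^2,4a^2+1]$. We suppress $k$ where possible, and put
\[e_\ell=\ell^{-1/2}/\sigma_k,\qquad\mathbf e=(e_\ell)_{\ell\in S_k},\qquad Z_k(z)=\sum_{\ell\in S_k}e_\ell z_\ell.\]
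The variables $Z_k$ are uniformly subgaussian and converge in distribution to $\gamma$. Let $\pi_u$ be the product, over $\ell\in S_k$, of the harmonic measure on $\TT$ for the point $u/\sigma_k$. Let $W_k$ be the density of $\int\pi_u\,d\mu(u)$. This is a weight, since $|u|/\sigma_k\leq1/2$.

Let $F$ be a polynomial in the variables of $S_k$ with $\|F\|_2\leq1$. Then $|F_{1/2}|\ll_a1$, and the mean of $F_{1/2}$ under $\pi_u$ is $F(u\mathbf e)$. By the Efron--Stein and Cauchy--Schwarz inequalities, its variance is at most
\[\sum_{\ell\in S_k}\frac1\ell\Big(\sum_m\frac{|a_{\ell m}|}{\sqrt m}\Big)^2\ll_a\frac1{\min S_k}\sum_n|a_n|^2\sum_{\ell\mid n}\frac1{d(n/\ell)}\leq\frac1{\min S_k},\]
where $d$ is the divisor function. Therefore
\begin{equation}\label{eq:concentration}
\int W_k|F_{1/2}|^p\,d\nu=\int|F(u\mathbf e)|^p\,d\mu(u)+o(1),\qquad k\to\infty,
\end{equation}
uniformly in $F$ and for bounded $p\geq2$. Since $Z_k(u\mathbf e)=u$, there are $\veps>0$ and a neighbourhood $O$ of $r_0$ in $[2,\infty)$ such that $N_r(W_k,Z_k)\geq1+3\veps$ for $r\in O$ and all large $k$.

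We claim that $\limsup_k\sup_{p\in K}N_p(W_k)\leq1$. Consider, along any subsequence, exponents $p_k\to p$ in $K$ and polynomials $F^{(k)}$ in the variables of $S_k$ with $\|F^{(k)}\|_{p_k}\leq1$. By H\"older's inequality and duality, there are a further subsequence and $g$ in the unit ball of $L^p(\gamma)$ such that
\[\int F^{(k)}h(Z_k)\,d\nu\to\int gh\,d\gamma\]
for all continuous $h$ of compact support. By subgaussianity, this extends to continuous $h$ of exponential growth. For $u,v\in\CC$ and large $k$, Cauchy's formula gives
\[F^{(k)}(u\mathbf e)=\int F^{(k)}\,e^{vZ_k-uv}\prod_{\ell\in S_k}(1-ue_\ell\overline{z_\ell})^{-1}\,d\nu.\]
The product differs from $\exp(u\overline{Z_k})$ by $o(1)$ in $L^4$. Indeed, both are bounded in $L^8$, and the difference of their logarithms tends to $0$ in $L^2$. Hence
\[\lim_kF^{(k)}(u\mathbf e)=\int g(\xi)\,e^{u\overline\xi+v\xi-uv}\,d\gamma(\xi),\]
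and the right-hand side does not depend on $v$. Taking $v=0$ shows that it equals $g_0(u)$, where $g_0$ is the orthogonal projection of $g$ onto the entire functions in $L^2(\gamma)$. The same integral with $g_0$ in place of $g$ also equals $g_0(u)$. Thus $g-g_0$ is orthogonal to all exponentials, and $g=g_0$. By bounded convergence and Lemma~\ref{lem:fock},
\[\int|F^{(k)}(u\mathbf e)|^{p_k}\,d\mu\to\int|g_0|^p\,d\mu\leq1.\]
In view of \eqref{eq:concentration}, this proves the claim.

Now multiply $m$ of the weights $W_k/(1+2\veps)$, with all $k$ large, and test on the product of the corresponding $Z_k$. As $m\to\infty$, the constants $N_p$ tend to $0$ uniformly on $K$, while the test ratios tend to $\infty$ uniformly on $O$. We cover $L$ by finitely many such neighbourhoods and add the resulting weights.
\end{proof}

\subsection{Back to the critical line} Let $y(T)$ be the least power of $2$ with $y(T)\geq(16T)^6$.

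\begin{lem}\label{lem:line}
Let $W$ be a weight, $p_0\geq2$ and $\veps>0$. For all large $T$ there is an open set $\Omega\subset(T,2T)$ such that
\[\Big|\int_\Omega|E_{y(T)}f(1/2+it)|^p\,dt-\int_{\TT^\infty}W|F_{1/2}|^p\,d\nu\Big|\leq\veps\]
whenever $2\leq p\leq p_0$ and $\|f\|_2\leq1$.
\end{lem}
\begin{proof}
Let $2\leq v\leq v'\leq v^2$. On the critical line, $E_{v'}f-E_vf$ is $\ll(\log v)^{1/2}$, and by \eqref{eq:gallagher} its mean square over $(T,2T)$ is $\ll1/v+1/T$. Summing over $v=u,u^2,u^4,\ldots$, we see that the normalized $L^{p_0}$ norm of $E_{y(T)}f-E_uf$ over $(T,2T)$ is
\[\ll u^{-1/(2p_0)}+T^{-1/(2p_0)}.\]
Similarly, $\|F_{1/2}-E_uF_{1/2}\|_{p_0}\ll u^{-1/(2p_0)}$. For fixed $u$, the functions $W|E_uF_{1/2}|^p$ form a bounded equicontinuous family on a finite-dimensional torus, so the Kronecker--Weyl theorem applies to them uniformly. Put $w(t)=W((\ell^{-it})_\ell)$. Taking first $u$ and then $T$ large, we obtain
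\[\frac1T\int_T^{2T}w(t)|E_{y(T)}f(1/2+it)|^p\,dt=\int W|F_{1/2}|^p\,d\nu+o(1),\]
uniformly in $f$ and $p$.

Fix a large $T\geq\max W$. The functions $|E_{y(T)}f(1/2+it)|^p$ are equicontinuous in $t$. We divide $(T,2T)$ into sufficiently short intervals $J$, and take from each an open subinterval of length $T^{-1}\int_Jw$. Their union is the required set $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
The set of $p$ for which \eqref{eq:omega} holds with a given constant is closed. Together with the substitution of $f^k$ for $f$, this gives (a) $\implies$ (b).

Assume (b), and write $\mathcal E$ as an increasing union of compact sets $C_m$. The sets $O_m=(1,m)\setminus\NN C_m$, for $m\geq2$, are open. Cover each $O_m$ by compact intervals, each lying in an open interval contained in $O_m$, in such a way that every point belongs to only finitely many of these open intervals. We intersect the compact intervals with $[2,\infty)$ and enumerate over all $m$. This yields compact sets $L_i$ and bounded open intervals $I_i\supset L_i$, for $i\in\NN$, with two properties.
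\begin{itemize}
\item[(i)] Every $r\in[2,\infty)\setminus\mathcal E$ lies in infinitely many $L_i$, since $r\in O_m$ for all $m>r$.
\item[(ii)] If $p\in\mathcal E$, then only finitely many $I_i$ meet $\NN p$, since $\NN p\cap O_m$ is always finite and is empty for large $m$.
\end{itemize}
Let $K_i$ be the set of $p\in[2,\,2+i+\sup I_i]$ such that $\NN p\cap I_i=\emptyset$. It is compact and non-empty, and $L_i\cap\NN K_i=\emptyset$. By Lemmas~\ref{lem:weights} and~\ref{lem:line}, there are positive integers $T_i$ with $T_{i+1}>4T_i$ and open sets $\Omega_i\subset(T_i,2T_i)$ such that
\begin{equation}\label{eq:blocks}
\int_{\Omega_i}|E_{y(T_i)}f(1/2+it)|^p\,dt\leq2^{-i}\|f\|_p^p,\qquad p\in K_i,
\end{equation}
while for each $r\in L_i$ some $f$ satisfies $\int_{\Omega_i}|f(1/2+it)|^r\,dt>i\|f\|_r^r$. Here we take $T_i$ so large that $E_{y(T_i)}$ fixes the finitely many test polynomials.

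Let $\Omega=\bigcup\Omega_i$. Taking $f=1$ in \eqref{eq:blocks} shows that $\Omega$ has measure at most $1$. By (i), the inequality \eqref{eq:omega} fails for exponents outside $\mathcal E$. Let $p\in\mathcal E$. By (ii), the bound \eqref{eq:blocks} applies for all but finitely many $i$, and for the remaining $i$ we use the pointwise bound on $E_{y(T_i)}f$. Finally, Theorem~\ref{thm:global} for the trivial character, with cutoff $y(T_i)$ when $T_i\leq j\leq2T_i$, gives
\[\sum_i\int_{\Omega_i}|(f-E_{y(T_i)}f)(1/2+it)|^p\,dt\ll\|f\|_p^p.\]
This proves \eqref{eq:omega}.
\end{proof}

\begin{rem}
Take $\mathcal E=3\NN$, and let $k_w(s)=\zeta(s+\overline w)/\zeta(2\mre w)^{1/2}$ be the normalized reproducing kernel of $\HH^2$. Applying \eqref{eq:omega} with $p=3$ to $k_w^{2/3}$ gives $\sup_w\int_\Omega|k_w(1/2+it)|^2\,dt<\infty$, although \eqref{eq:omega} fails for $p=2$. Hence embeddings of $\HH^2$ cannot in general be tested on reproducing kernels.
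\end{rem}

\begin{thebibliography}{99}
\bibitem{Andersson} V.~Andersson, \emph{Exotic operators on the Hardy spaces of the infinite-dimensional torus}, arXiv:2609.12859.
\bibitem{AB} V.~Andersson and O.~F. Brevig, \emph{On the local embedding problem for $\HH^p$}, arXiv:2612.30782.
\bibitem{Bayart02} F.~Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.
\bibitem{BB} F.~Bayart and O.~F. Brevig, \emph{Composition operators and embedding theorems for some function spaces of Dirichlet series}, Math. Z. \textbf{293} (2019), 989--1014.
\bibitem{BM} F.~Bayart and M.~Masty{\l}o, \emph{Interpolation of Hardy spaces of Dirichlet series}, J. Funct. Anal. \textbf{277} (2019).
\bibitem{Bourgain} J.~Bourgain, \emph{Remarks on Montgomery's conjectures on Dirichlet sums}, Lecture Notes in Math., vol. 1469, Springer, 1991, pp.~153--165.
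\bibitem{CFGHSZ} B.~Chen, X.~Fang, F.~Guo, S.~Hou, Y.~Shao, and Q.~Zhou, \emph{The local embedding problem for Hardy spaces of Dirichlet series}, arXiv:2609.11560.
\bibitem{CW} R.~R. Coifman and G.~Weiss, \emph{Transference methods in analysis}, Amer. Math. Soc., 1977.
\bibitem{Duren} P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.
\bibitem{Gallagher} P.~X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.
\bibitem{GH} J.~Gordon and H.~Hedenmalm, \emph{The composition operators on the space of Dirichlet series with square summable coefficients}, Michigan Math. J. \textbf{46} (1999), 313--329.
\bibitem{Harper} A.~J. Harper, \emph{Moments of random multiplicative functions, I}, Forum Math. Pi \textbf{8} (2020), e1.
\bibitem{Helson59} H.~Helson, \emph{Conjugate series in several variables}, Pacific J. Math. \textbf{9} (1959), 513--523.
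\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{LW} Z.~Li and M.~Wang, \emph{Volterra operators bounded precisely for even exponents on Hardy spaces of Dirichlet series}, arXiv:2612.05469.
\bibitem{MR} K.~Matom\"aki and M.~Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) \textbf{183} (2016), 1015--1056.
\bibitem{Montgomery71} H.~L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math., vol. 227, Springer, 1971.
\bibitem{OS12} J.-F. Olsen and E.~Saksman, \emph{On the boundary behaviour of the Hardy spaces of Dirichlet series and a frame bound estimate}, J. Reine Angew. Math. \textbf{663} (2012), 33--66.
\bibitem{OCS} J.~Ortega-Cerd\`a and K.~Seip, \emph{A lower bound in Nehari's theorem on the polydisc}, J. Anal. Math. \textbf{118} (2012), 339--342.
\bibitem{QQ} H.~Queff\'elec and M.~Queff\'elec, \emph{Diophantine approximation and Dirichlet series}, 2nd ed., Springer, 2020.
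\bibitem{SS16} E.~Saksman and K.~Seip, \emph{Some open questions in analysis for Dirichlet series}, Contemp. Math. \textbf{679} (2016), 179--191.
\bibitem{Shiu} P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.
\bibitem{Titchmarsh} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.
\end{thebibliography}
\end{document}
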